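\documentclass[11pt]{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{mathrsfs}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[lemma]{Remark}

\newcommand{\A}{\mathbf{A}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Xbar}{{\overline{X}}}
\newcommand{\kbar}{{\overline{k}}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\RC}{\overline{\mathscr{R}}_k}
\newcommand{\Kum}{\overline{\mathscr{K}}_k}
\newcommand{\KKK}{\mathsf{K3}_k}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Br}{Br}
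\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\pr}{pr}
\numberwithin{equation}{section}

\begin{document}

\title[Zero-cycles on products via totally ramified extensions]{Zero-cycles on products of Kummer varieties and K3 surfaces via totally ramified extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{MSC 2020: 11G35 (primary), 14G12, 14C25, 14F22 (secondary). \emph{Keywords}: zero-cycle, Brauer--Manin obstruction, good reduction, Kummer variety, K3 surface.}

\begin{abstract}
Let $W$ be a product of Kummer varieties, K3 surfaces and rationally connected varieties over a number field $k$. Balestrieri and Newton showed that if suitable Brauer--Manin obstructions govern the rational points of the factors over all finite extensions of $k$, then they govern the zero-cycles on $W$. We give a short proof of their theorem which treats all factors alike and needs no condition on the degree of the zero-cycles. It rests on one observation: modulo constants, a variety with torsion-free geometric Picard group acquires no new Brauer classes over an extension that is totally ramified at two places of good reduction with different residue characteristics.
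\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a number field and let $X$ be a variety over $k$; all varieties in this paper are smooth, projective and geometrically integral. Each subgroup $B$ of $\Br X:=\HH^2(X,\G_m)$ cuts out a set $X(\A_k)^B$ of adelic points which contains $X(k)$, as Manin observed in \cite{Manin}. It can therefore obstruct the Hasse principle or weak approximation. For $B=\Br X$ this is the Brauer--Manin obstruction, and for $B=\Br X\{d\}$ it is the $d$-primary Brauer--Manin obstruction. The same construction applies to 0-cycles, for which the Brauer--Manin obstruction is expected to be the only one on every variety (see \cite{KS86}, \cite{CT95}).

One source of evidence for this expectation is that information about rational points over the finite extensions of $k$ can sometimes be converted into information about 0-cycles over $k$. Write $\RC$, $\KKK$ and $\Kum$ for the sets of geometrically rationally connected varieties, K3 surfaces and geometrically Kummer varieties over $k$. Our aim is to give a simple proof of the following result.

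\begin{theorem}\label{thm:mixed}
Let $X_1,\dots,X_r\in\RC\cup\KKK\cup\Kum$ and put $W:=\prod_{i=1}^r X_i$. Fix $d\in\Z_{>0}$, and let $c$ be the least common multiple of $d$ and the integers $\#(\Br X_i/\Br_0X_i)$ for those $i$ with $X_i\in\RC\cup\KKK$. Assume that, for every $i$ and every finite extension $l/k$, the only obstruction to the Hasse principle (respectively, to weak approximation) for rational points on $X_{i,l}$ is
\begin{enumerate}
\item the Brauer--Manin obstruction, when $X_i\in\RC\cup\KKK$;
\item the $d$-primary Brauer--Manin obstruction, when $X_i\in\Kum$.
\end{enumerate}
Then, for every $\delta\in\Z$, the only obstruction to the Hasse principle (respectively, to weak approximation) for 0-cycles of degree $\delta$ on $W$ is the $c$-primary Brauer--Manin obstruction.
\end{theorem}

This is the main theorem of Balestrieri and Newton \cite[Thm.~1.5]{BN}, except that they require $\gcd(d,\delta)=1$ when some factor is a geometrically Kummer variety of dimension at least $3$. Our argument likewise yields \cite[Thm.~1.1]{BN} without the assumption that $\delta$ is odd:

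\begin{cor}\label{cor:Kummer}
Let $W$ be a product of Kummer varieties $X_i$ over $k$. Assume that the Brauer--Manin obstruction to the Hasse principle is the only one for rational points on $X_{i,l}$, for every $i$ and every finite extension $l/k$. Then, in every degree, the $2$-primary Brauer--Manin obstruction to the Hasse principle is the only one for 0-cycles on $W$.
\end{cor}

Results of this kind go back to Liang \cite[Thm.~3.2.1]{Liang}, who dealt with rationally connected varieties. His strategy, which we keep, has two parts. One first turns a family of local 0-cycles into an adelic point over a finite extension $l/k$. One then ensures that, modulo constants, the Brauer group has not grown in passing from $k$ to $l$.

In \cite{Liang} and \cite{BN}, the first part uses the fibration $W\times\PP^1\to\PP^1$, a moving lemma and a version of Hilbert's irreducibility theorem for 0-cycles. For the second part, \cite{BN} needs a different argument for each type of factor. Rationally connected varieties are covered by \cite[Prop.~3.1.1]{Liang}. Kummer varieties are handled in \cite[\S\S4--5]{BN} through the underlying abelian variety, and this is where the coprimality condition arises. K3 surfaces are covered by work of Ieronymou \cite{Ier21}. That work depends on a uniform boundedness theorem of Orr and Skorobogatov \cite{OS}, and hence on the integral Mumford--Tate conjecture for K3 surfaces.

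The second part has since been improved. Using bounds of Cadoret and Charles \cite{CC}, Ieronymou \cite[Thm.~1.1]{Ier22} removed the parity condition for the Hasse principle on a Kummer variety. Balestrieri \cite[Lemma~2.4]{Bal} has shown that if $\Br X/\Br_0X$ is finite and $d$ is given, then its $d$-primary part is unchanged over all finite extensions linearly disjoint from a suitable number field. This also dispenses with coprimality. However, it controls only finitely many primes at a time, whereas hypothesis (1) for a K3 surface involves all primes at once.

Our main observation is that the second part becomes easy if one prescribes the ramification of $l$. At a place of good reduction not dividing $p$, inertia acts trivially on $\HH^2(\Xbar,\mu_{p^m})$. If $l/k$ is totally ramified there, then inertia and $\Gamma_l$ generate $\Gamma_k$, so every $\Gamma_l$-invariant class is $\Gamma_k$-invariant. Two such places take care of every $p$. The first part can be done so that this ramification costs nothing. An effective local 0-cycle comes from a point with values in an \'etale algebra, and finitely many local \'etale algebras of the same degree are realised by a single number field. We just add two totally ramified algebras to the list.

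Thus we use no uniform boundedness theorem, fibration, moving lemma or Hilbert irreducibility, and we do not need the finiteness of $\Br W/\Br_0W$ established in \cite[\S3]{BN}. The argument does not distinguish between the three types of factor, and it proves the following more general statement. Here the $\infty$-primary part of a torsion group means the whole group.

\begin{theorem}\label{thm:general}
For $i=1,\dots,r$, let $X_i$ be a variety over $k$ with $\Pic\Xbar_i$ torsion-free, let $d_i\in\Z_{>0}\cup\{\infty\}$, and let $B_i\subset\Br X_i$ be a finite subgroup whose image in $\Br X_i/\Br_0X_i$ contains $(\Br X_i/\Br_0X_i)\{d_i\}$. Put
\[W:=\prod_{i=1}^rX_i\qquad\text{and}\qquad B:=\sum_{i=1}^r\pr_i^*B_i\subset\Br W.\]
Assume that, for every $i$ and every finite extension $l/k$, the $d_i$-primary Brauer--Manin obstruction to the Hasse principle (respectively, to weak approximation) is the only one for rational points on $X_{i,l}$. Then, for every $\delta\in\Z$, the $B$-obstruction to the Hasse principle (respectively, to weak approximation) is the only one for 0-cycles of degree $\delta$ on $W$.
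\end{theorem}

\begin{rmk}
Beyond textbook material, the proof of Theorem~\ref{thm:general} quotes only a continuity lemma of Wittenberg, and only for weak approximation. To deduce Theorem~\ref{thm:mixed}, we quote the finiteness theorems of Skorobogatov and Zarhin for the individual factors. Both inputs are also used in \cite{BN}.

The individual tools are classical. In particular, globalising local field extensions is a familiar way of passing from points to 0-cycles (see e.g.\ \cite{CHHKPS}), and other versions of the first part of Liang's strategy appear in \cite[Lemma~5.3]{Zhang} and \cite[Prop.~3.2]{Bal}. What is new, to our knowledge, is the use of two totally ramified places to control the whole Brauer group.
\end{rmk}

\subsection{Structure of the paper}
Section~\ref{sec:var} recalls the two properties of the factors that we need. Section~\ref{sec:Br} shows that the Brauer group does not grow over suitably ramified extensions. Section~\ref{sec:cyc} contains the definitions for 0-cycles and relates 0-cycles to \'etale algebras. The results stated above are proved in Section~\ref{sec:pfs}.

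\subsection{Notation and terminology}
Cohomology is \'etale or Galois cohomology. We write:
\[
\begin{array}{rl}
k & \textrm{for a number field, with algebraic closure $\kbar$ and set of places $\Omega_k$},\\
\Gamma_l & \textrm{for $\Gal(\kbar/l)$, where $l\subset\kbar$ is a finite extension of $k$},\\
X_K & \textrm{for the base change of $X$ to a field $K\supset k$, with $\Xbar:=X_{\kbar}$},\\
\Br_0X & \textrm{for the image of the Brauer group of the ground field in $\Br X$},\\
Z_0(X),\ \CH_0(X) & \textrm{for the group of 0-cycles and the Chow group of 0-cycles},\\
A\{d\} & \textrm{for the elements of a torsion abelian group $A$ killed by a power of $d$},\\
A\{\infty\} & \textrm{for $A$ itself}.
\end{array}
\]
The Brauer group of a variety is torsion. Note also that a surjection of torsion abelian groups induces a surjection on $d$-primary parts.

\section{Three sets of varieties}\label{sec:var}

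\begin{defn}
Let $A$ be an abelian variety of dimension at least $2$ over a field of characteristic $0$, and let $V$ be the twist of $A$ by a torsor under $A[2]$, acting by translations. Multiplication by $-1$ induces an involution of $V$. Blowing up its fixed locus and taking the quotient by the involution gives a \textsf{Kummer variety}. A variety $X$ over $k$ lies in $\Kum$ if $\Xbar$ is a Kummer variety over $\kbar$. Similarly, it lies in $\RC$ if $\Xbar$ is rationally connected, and in $\KKK$ if $\Xbar$ is a K3 surface.
\end{defn}

The following known facts are all that we use about these varieties.

\begin{prop}\label{prop:known}
If $X\in\RC\cup\KKK\cup\Kum$, then $\Pic\Xbar$ is torsion-free and $\Br X/\Br_0X$ is finite.
\end{prop}

\begin{proof}
In each case $\Pic\Xbar$ is free of finite rank and $(\Br\Xbar)^{\Gamma_k}$ is finite. For rationally connected varieties both statements are standard, and $\Br\Xbar$ itself is finite. For K3 surfaces the first is standard and the second is \cite[Thm.~1.2]{SZ08}. For Kummer varieties over number fields they are \cite[Cor.~2.4 and Cor.~2.8]{SZ17}. Any $X\in\Kum$ becomes a Kummer variety over some finite extension $k'/k$, and $(\Br\Xbar)^{\Gamma_k}\subset(\Br\Xbar)^{\Gamma_{k'}}$. Finally, the kernel of $\Br X/\Br_0X\to(\Br\Xbar)^{\Gamma_k}$ embeds in $\HH^1(k,\Pic\Xbar)$, which is finite since $\Pic\Xbar$ is free of finite rank.
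\end{proof}

\section{Controlling Brauer groups over totally ramified extensions}\label{sec:Br}

Let $v$ be a finite place of $k$. A variety $X$ has \textsf{good reduction} at $v$ if $X_{k_v}$ is the generic fibre of a smooth proper $\calO_v$-scheme. In that case, by smooth and proper base change \cite[Ch.~VI, \S4]{Milne}, an inertia group $I_v\subset\Gamma_k$ acts trivially on $\HH^2(\Xbar,\mu_m)$ for every $m$ invertible in $\calO_v$.

A finite extension $l/k$ is \textsf{totally ramified} at $v$ if $l\otimes_kk_v$ is a totally ramified field extension of $k_v$. In that case $l\otimes_kk_v^{\mathrm{nr}}$ is a field, where $k_v^{\mathrm{nr}}$ is the maximal unramified extension of $k_v$. So $I_v$ permutes the $k$-embeddings $l\to\kbar$ transitively, which means that $\Gamma_k=I_v\Gamma_l$.

\begin{prop}\label{prop:nogrowth}
Let $X$ be a variety over $k$ with $\Pic\Xbar$ torsion-free. Let $v_1,v_2$ be places of good reduction for $X$ with different residue characteristics. If a finite extension $l/k$ is totally ramified at $v_1$ and $v_2$, then
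\[\Res_{l/k}:\Br X/\Br_0X\to\Br X_l/\Br_0X_l\]
is surjective.
\end{prop}

\begin{proof}
Let $\mu:=\varinjlim_m\mu_m\subset\G_m$ and let $M:=\HH^2(\Xbar,\mu)=\varinjlim_m\HH^2(\Xbar,\mu_m)$.

\smallskip
\noindent\emph{Step 1:} We claim that $M^{\Gamma_l}=M^{\Gamma_k}$. Since $M$ is torsion, it is enough to check this on $M\{p\}=\varinjlim_j\HH^2(\Xbar,\mu_{p^j})$ for each prime $p$. Choose $v\in\{v_1,v_2\}$ not dividing $p$. Then $I_v$ acts trivially on $M\{p\}$ and $\Gamma_k=I_v\Gamma_l$, which proves the claim.

\smallskip
\noindent\emph{Step 2:} Let $K$ be $k$ or $l$. The Kummer sequences show that $\HH^2(X_K,\mu)\to\Br X_K$ is surjective and that $\HH^1(\Xbar,\mu)=(\Pic\Xbar)_{\mathrm{tors}}=0$. As $\kbar^\times/\mu(\kbar)$ is uniquely divisible, we have $\HH^2(K,\mu)=\Br K$ and $\HH^3(K,\mu)=\HH^3(K,\kbar^\times)$. The last group vanishes for every number field \cite[\S11.4]{Tate}. Hence the Hochschild--Serre spectral sequence $\HH^a(K,\HH^b(\Xbar,\mu))\Rightarrow\HH^{a+b}(X_K,\mu)$ gives an exact sequence
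\begin{equation}\label{eq:HS}
\Br K\to\HH^2(X_K,\mu)\to M^{\Gamma_K}\to0.
\end{equation}

Now take a class in $\Br X_l$ and lift it to $\beta\in\HH^2(X_l,\mu)$. By Step~1, the image of $\beta$ in $M$ is $\Gamma_k$-invariant. By \eqref{eq:HS} for $K=k$, it is therefore the image of some $\alpha\in\HH^2(X,\mu)$. By \eqref{eq:HS} for $K=l$, the difference $\beta-\Res_{l/k}\alpha$ comes from $\Br l$. Mapping to $\Br X_l$ completes the proof.
\end{proof}

\section{Preliminaries on zero-cycles and \'etale algebras}\label{sec:cyc}

Let $X$ be a variety over $k$ and let $b\in\Br X$. For a 0-cycle $z=\sum n_QQ$ on $X_{k_v}$, set
\[b(z):=\sum n_Q\Cor_{k_v(Q)/k_v}b(Q)\in\Br k_v.\]
A family $(z_v)_{v\in\Omega_k}$ of local 0-cycles, and in particular an adelic point, is \textsf{orthogonal} to a subgroup $B\subset\Br X$ if $\sum_v\inv_vb(z_v)=0$ for all $b\in B$. By global reciprocity, every adelic point is orthogonal to $\Br_0X$. We use the same definitions as \cite{Liang} and \cite{BN}.

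\begin{defn}
Let $B\subset\Br X$ be a subgroup.
\begin{enumerate}
\item For rational points, the \textsf{$B$-obstruction to the Hasse principle is the only one} if $X(k)\neq\emptyset$ whenever some adelic point is orthogonal to $B$. The \textsf{$B$-obstruction to weak approximation is the only one} if every such adelic point lies in the closure of $X(k)$.
\item For 0-cycles of degree $\delta$, the \textsf{$B$-obstruction to the Hasse principle is the only one} if $X$ has a 0-cycle $z$ of degree $\delta$ whenever some family $(z_v)_v$ of local 0-cycles of degree $\delta$ is orthogonal to $B$. The \textsf{$B$-obstruction to weak approximation is the only one} if, for every such family, every $n\in\Z_{>0}$ and every finite set $S\subset\Omega_k$, there is such a $z$ which agrees with $z_v$ in $\CH_0(X_{k_v})/n$ for all $v\in S$.
\end{enumerate}
\end{defn}

Let $K$ be $k$ or a completion of $k$, and let $E=\prod_jL_j$ be an \'etale $K$-algebra, written as a finite product of finite field extensions of $K$. Given $x=(x_j)_j\in X(E)=\prod_jX(L_j)$, let $Q_j$ be the closed point of $X_K$ underlying $x_j$, and put
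\[[x]:=\sum_j[L_j:K(Q_j)]\,Q_j\in Z_0(X_K).\]
This is an effective 0-cycle of degree $[E:K]$.

\begin{lemma}\label{lem:cycles}
The cycles $[x]$ have the following properties.
\begin{enumerate}
\item Every non-zero effective 0-cycle on $X_K$ equals $[x]$ for some $E$ and some $x\in X(E)$.
\item If $K=k$ and $x'$ is the image of $x$ in $X(E\otimes_kk_v)$, then the base change of $[x]$ to $k_v$ is $[x']$.
\item If $K=k_v$ and $b\in\Br X$, then $\inv_vb([x])=\sum_j\inv_{L_j}b(x_j)$.
\item If $K=k_v$ and $n\in\Z_{>0}$, then the map $X(E)\to\CH_0(X_{k_v})/n$ given by $x\mapsto[x]$ is locally constant.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write the cycle as $Q_1+\dots+Q_s$, repetitions allowed, and take the tautological point with values in $E=\prod_jK(Q_j)$.

(2) Over an algebraic closure $\overline{k_v}$, both cycles become $\sum_\sigma\sigma(x)$, where $\sigma$ runs over the $k$-algebra homomorphisms $E\to\overline{k_v}$.

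(3) For finite extensions of local fields, corestriction preserves the invariant and restriction multiplies it by the degree. So both sides equal $\sum_j[L_j:K(Q_j)]\inv_{K(Q_j)}b(Q_j)$.

(4) For a variety $V$ over a local field $L$ of characteristic $0$, archimedean or not, the map $V(L)\to\CH_0(V)/n$ is locally constant. This is the degree one case of Wittenberg's lemma \cite[Lemme~1.8]{Wit}. Apply it to each $X_{L_j}$, push forward along $X_{L_j}\to X_{k_v}$, and sum over $j$.
\end{proof}

We also need the following standard variant of Krasner's lemma.

\begin{lemma}\label{lem:field}
Let $T\subset\Omega_k$ be finite and let $\Delta\in\Z_{>0}$. For each $v\in T$, let $E_v$ be an \'etale $k_v$-algebra of degree $\Delta$, and suppose that at least one $E_v$ is a field. Then there is a field extension $l/k$ of degree $\Delta$ such that $l\otimes_kk_v\cong E_v$ for all $v\in T$.
\end{lemma}

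\begin{proof}
Identify the monic polynomials of degree $\Delta$ over $k_v$ with $k_v^\Delta$, and let $\chi:E_v\to k_v^\Delta$ send an element to its characteristic polynomial. Let $U_v$ be the set of separable polynomials in the image of $\chi$. It is non-empty because $k_v$ is infinite, and $k_v[t]/(f)\cong E_v$ for every $f\in U_v$. Over $\overline{k_v}$, the map $\chi$ becomes $(a_1,\dots,a_\Delta)\mapsto\prod_j(t-a_j)$, with Jacobian determinant $\pm\prod_{i<j}(a_i-a_j)$. So $U_v$ is open, by the inverse function theorem. Weak approximation in $k^\Delta$ gives a monic $f\in k[t]$ lying in $U_v$ for all $v\in T$. It is irreducible over one completion, hence over $k$. Take $l:=k[t]/(f)$.
\end{proof}

\section{From rational points over one extension to zero-cycles}\label{sec:pfs}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $(z_v)_v$ be a family of local 0-cycles of degree $\delta$ on $W$ which is orthogonal to $B$. Fix $n\in\Z_{>0}$ and a finite set $S\subset\Omega_k$; for the Hasse principle, any choice will do. We are free to replace $n$ by a multiple and to enlarge $S$.

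\begin{enumerate}
\item \emph{Choice of $n$ and $S$.} As $B$ is finite, we may assume that $nB=0$. We may also assume that $S$ contains the archimedean places and that, for all $v\notin S$,
\begin{itemize}
\item every $X_i$ has good reduction at $v$;
\item $W(k_v)\neq\emptyset$, by the Lang--Weil estimates and Hensel's lemma;
\item $b(x)=0$ for all $b\in B$, all finite extensions $L/k_v$ and all $x\in W(L)$.
\end{itemize}
For the last condition, take $S$ so large that the elements of $B$ extend to a proper model of $W$ over the $S$-integers. Then $x$ extends to an $\calO_L$-point, so $b(x)$ comes from $\Br\calO_L=0$.

\smallskip
\item \emph{Effective cycles.} Fix a closed point $P$ of $W$, of degree $e$. For each $v\in S$, replace the coefficients of $z_v$ by their least non-negative residues modulo $ne$. This gives effective cycles whose degrees are congruent to $\delta$ modulo $ne$. The cycle $nP_{k_v}$ is effective of degree $ne$. By adding non-negative multiples of it, we obtain effective cycles $y_v$ of a common degree $\Delta>0$ such that
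\[y_v-z_v\in nZ_0(W_{k_v})\ \text{ for all }v\in S,\qquad\Delta=\delta+mne\ \text{ for some }m\in\Z.\]
By Lemma~\ref{lem:cycles}(1), we have $y_v=[\xi_v]$ for some \'etale $k_v$-algebra $E_v$ of degree $\Delta$ and some $\xi_v\in W(E_v)$.

\smallskip
\item \emph{The field $l$.} Choose places $v_1,v_2\notin S$ with different residue characteristics. For $j=1,2$, let $\pi_j$ be a uniformiser at $v_j$ and put $E_{v_j}:=k_{v_j}[t]/(t^\Delta-\pi_j)$, a totally ramified field extension of $k_{v_j}$. Lemma~\ref{lem:field}, with $T=S\cup\{v_1,v_2\}$, gives an extension $l/k$ of degree $\Delta$ which is totally ramified at $v_1$ and $v_2$, together with isomorphisms $E_v\cong l\otimes_kk_v=\prod_{w\mid v}l_w$ for $v\in S$.

\smallskip
\item \emph{An adelic point over $l$.} For $v\in S$, these isomorphisms turn $\xi_v$ into a tuple $(x_w)_{w\mid v}$ with $x_w\in W(l_w)$. At each remaining place $w$ of $l$, choose any $x_w\in W(l_w)$, as step~(1) allows. For $b\in B$ we have
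\[
\sum_{w\in\Omega_l}\inv_wb(x_w)=\sum_{v\in S}\inv_vb(y_v)=\sum_{v\in S}\inv_vb(z_v)=\sum_{v\in\Omega_k}\inv_vb(z_v)=0.
\]
The first and third equalities use the vanishing outside $S$ from step~(1), and the first also uses Lemma~\ref{lem:cycles}(3). The second holds because $nb=0$. Taking $b\in\pr_i^*B_i$, we see that $(\pr_i(x_w))_w\in X_i(\A_l)$ is orthogonal to $\Res_{l/k}B_i$.

\smallskip
\item \emph{A rational point over $l$.} By Proposition~\ref{prop:nogrowth}, the map $\Br X_i/\Br_0X_i\to\Br X_{i,l}/\Br_0X_{i,l}$ is surjective, and hence surjective on $d_i$-primary parts. Therefore
\[\Br X_{i,l}\{d_i\}\subset\Res_{l/k}B_i+\Br_0X_{i,l},\]
and so $(\pr_i(x_w))_w$ is orthogonal to $\Br X_{i,l}\{d_i\}$. Our hypothesis now provides an $l$-point on each $X_i$, that is, a point $x\in W(l)$. In the case of weak approximation, we can take $x$ arbitrarily close to $x_w$ for all $w$ above $S$. By Lemma~\ref{lem:cycles}(2) and (4), we can then arrange that $[x]$ and $y_v=[\xi_v]$ agree in $\CH_0(W_{k_v})/n$ for all $v\in S$.

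\smallskip
\item \emph{A 0-cycle over $k$.} The 0-cycle $z:=[x]-mnP$ on $W$ has degree $\Delta-mne=\delta$. This proves the statement for the Hasse principle. In the case of weak approximation, the cycles $z$, $[x]$, $y_v$ and $z_v$ all agree in $\CH_0(W_{k_v})/n$, for every $v\in S$. \qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mixed}]
Set $d_i:=\infty$ if $X_i\in\RC\cup\KKK$, and $d_i:=d$ otherwise. By Proposition~\ref{prop:known}, $\Pic\Xbar_i$ is torsion-free and $(\Br X_i/\Br_0X_i)\{d_i\}$ is finite. The latter group is $c$-primary by the definition of $c$, so each of its elements has a lift in $\Br X_i\{c\}$. Choose one lift of each, and let $B_i$ be the finite group that they generate. Theorem~\ref{thm:general} applies, and $B\subset\Br W\{c\}$. Every family of local 0-cycles orthogonal to $\Br W\{c\}$ is thus orthogonal to $B$, and the result follows.
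\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Kummer}]
By \cite[Thm.~1.7]{CV}, if a Kummer variety over a number field has an adelic point orthogonal to the $2$-primary part of its Brauer group, then it has one orthogonal to the whole Brauer group. So the $2$-primary obstruction to the Hasse principle is the only one for rational points on each $X_{i,l}$. Apply Theorem~\ref{thm:general} with every $d_i=2$, choosing $B_i\subset\Br X_i\{2\}$ as in the previous proof.
\end{proof}

\begin{rmk}
As in \cite[\S7]{BN}, the hypothesis on rational points is not needed for all $l$. Given $N\in\Z_{>0}$ and a finite extension $F/k$, it suffices to assume it when $[l:k]\equiv\delta\pmod N$ and $l$ is linearly disjoint from $F$. Indeed, in step~(1) take $n$ divisible by $N$, and include in $S$ the places that ramify in $F$. Then $\Delta\equiv\delta\pmod N$, and $l\otimes_kF$ embeds in the field $l\otimes_kk_{v_1}^{\mathrm{nr}}$.
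\end{rmk}

\end{document}
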